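\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ke}{\tilde{e}}
\newcommand{\kf}{\tilde{f}}
\newcommand{\Ire}{I^{\mathrm{re}}}
\newcommand{\Iim}{I^{\mathrm{im}}}
\DeclareMathOperator{\seq}{Seq}
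\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of the categorification theorem]
{A Short Proof of the Categorification of Quantum Generalized
Kac-Moody Algebras and Their Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{categorification, Khovanov-Lauda-Rouquier algebras, crystals,
dual perfect bases, quantum generalized Kac-Moody algebras}

\begin{abstract}
We give a short proof of the theorem of Kang, Oh and Park on the
Khovanov-Lauda-Rouquier algebra $R$ of a symmetrizable Borcherds-Cartan
matrix $(a_{ij})$. The theorem says that $U_\A^-(\g)$ embeds in the
Grothendieck ring $K_0(R)$ and that, when no $a_{ii}$ vanishes, the
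embedding is onto and the irreducible modules over $R$ and over its
cyclotomic quotient $R^\lambda$ form the crystals $B(\infty)$ and
$B(\lambda)$. We obtain the quantum Serre relations from a dimension
count, and both crystal isomorphisms from a nonzero term of a
determinant. The proof uses no Mackey filtration, no complex of projective
modules, and neither the rank two analysis of Lauda and Vazirani nor the
cyclotomic categorification theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The graded algebras $R$ of Khovanov and Lauda \cite{KL09,KL11} and Rouquier
\cite{R08} realize the integral form $U_\A^-(\g)$, $\A=\Z[q,q^{-1}]$, of
half a quantum Kac-Moody algebra as the Grothendieck ring $K_0(R)$ of
finitely generated graded projective modules. Lauda and Vazirani
\cite{LV11} found the crystals in this picture. They showed that the sets
$\B(\infty)$ and $\B(\lambda)$ of irreducible graded modules over $R$ and
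over its cyclotomic quotient $R^\lambda$, taken up to isomorphism and degree
shift, are models for $B(\infty)$ and $B(\lambda)$.

Kang, Oh and Park \cite{KOP12} carried the theory over to generalized
Kac-Moody algebras. They attached an algebra $R$ to every symmetrizable
Borcherds-Cartan matrix $(a_{ij})_{i,j\in I}$, and their main result has
three parts.
\begin{enumerate}
\item[(A)] There is an injective algebra homomorphism
$\Phi:U_\A^-(\g)\to K_0(R)$.
\item[(B)] If no $a_{ii}$ is zero, then $\Phi$ is bijective.
\item[(C)] If no $a_{ii}$ is zero, then $\B(\infty)\simeq B(\infty)$ and
$\B(\lambda)\simeq B(\lambda)$ as crystals, for every dominant integral
weight $\lambda$.
\end{enumerate}
For (A) they lift the quantum Serre relations to a split complex of
projective modules and make $K_0(R)$ a twisted bialgebra by means of a
Mackey filtration. For (B) they show that characters of irreducible modules
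are linearly independent. For $\B(\infty)$ they categorify the quantum boson
algebra and compare the irreducible modules with the upper global basis. For
$\B(\lambda)$ they need in addition the study of
$R(c\alpha_i+d\alpha_j)$-modules in \cite[Section 6]{LV11}, and a separate
argument for imaginary indices. A second route to $\B(\lambda)$ combines
perfect bases with the cyclotomic categorification theorem of
\cite{KK12,KKO13}; see \cite{KKKS15}. It rests on the exactness and the
commutation relations of the induction and restriction functors for
$R^\lambda$. Tong and Wu \cite{TW22,TW24} have since treated a different
family of algebras, for which $a_{ii}=0$ is allowed throughout.

In this paper we prove (A), (B) and (C), over any field and for all the
parameters allowed in \cite{KOP12}, without these constructions. Apart from
a basis of $R$ and the modules in rank one, we need only one fact from
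representation theory: an irreducible module is determined by what remains
after its longest initial string of $i$'s has been removed (Proposition
\ref{Prop:key}). Three observations then suffice.

First, the Serre relations follow from counting. Graded dimensions show that
every relation among the generators $[R(\alpha_i)]$ also holds in
$U_q^-(\g)$. In the degree of a Serre relation there are $2-a_{ij}$
monomials and at most $1-a_{ij}$ irreducible modules. Hence some relation
holds in $K_0(R)$, and the Serre relation is the only candidate (Theorem
\ref{Thm:A}).

Second, Proposition \ref{Prop:key} can be applied at either end of a
sequence. At the left end it gives (B) by induction (Theorem \ref{Thm:B}).
At the right end it shows that the kernel of $U_q^-(\g)\to V(\lambda)$ is
spanned by the projective covers of the irreducible modules that are
\emph{not} $R^\lambda$-modules. The remaining projective covers therefore
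give a basis of $V(\lambda)$ indexed by $\B(\lambda)$, and the action of
$e_i$ on $V(\lambda)$ never has to be categorified.

Third, the determinant of the transition matrix between two dual perfect
bases has exactly one nonzero term in each weight, and this term is a
crystal isomorphism (Theorem \ref{Thm:matching}). Both halves of (C) follow
(Theorems \ref{Thm:Binfty} and \ref{Thm:Blambda}). In particular the identity
$\varphi_i=\varepsilon_i+\langle h_i,\wt\rangle$ on $\B(\lambda)$, which is
the purpose of the rank two analysis in \cite{LV11,KOP12}, becomes a
consequence of the isomorphism.

Several of the ingredients are known. The basis theorem is proved with the
polynomial representation of \cite{KL09,R08,KOP12}, written so that no cases
have to be distinguished. Proposition \ref{Prop:key} goes back to
\cite{GV01}, \cite[Chapter 5]{K05} and \cite[Section 3.2]{KL09}. The
comparison of graded dimensions with the bilinear form is from \cite{KL09},
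and the induction that proves (B) is modelled on Lusztig's \cite{Lus91}. For
Hecke algebras, Serre relations are verified in \cite{GV01,K05} by computing
irreducible characters in rank two; we need only an upper bound for their
number. Dual perfect bases were introduced in \cite{KKKS15}, where
projective modules are shown to give examples once the categorification
theorems are known. That a basis adapted to the left ideals
$U_q^-(\g)f_i^n$ descends to $V(\lambda)$ is familiar from canonical bases;
see \cite[Section 2.3]{Bau12}. The uniqueness of the crystal of a perfect
basis is due to Berenstein and Kazhdan \cite{BK07}, and in our setting to
\cite{KOP11,KOP12,KKKS15}. Our proof of it is closest to the transition
matrix arguments of \cite[Section 2.4]{Bau12} and \cite[Theorem 2.4]{BKK21}.
Our contribution is the use of the three observations to bypass the longer
parts of the earlier proofs.

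No result of \cite{KOP12} is assumed. For (A), (B) and (C) we quote only the
three facts on $U_q(\g)$ stated in Section \ref{Sec:GKM}, all of which are
also quoted in \cite{KOP12}, together with the classical structure of the
nil Hecke algebra and generalities on graded algebras.

Section \ref{Sec:KLR} treats the algebra $R$ and its irreducible modules.
Parts (A) and (B) are proved in Section \ref{Sec:cat}. Section
\ref{Sec:perfect}, which does not involve $R$, compares dual perfect bases,
and Section \ref{Sec:crystals} deduces (C).

\section{Quantum generalized Kac-Moody algebras}\label{Sec:GKM}

Let $I$ be a finite or countable set and $(a_{ij})_{i,j\in I}$ a
symmetrizable even integral Borcherds-Cartan matrix. Thus
$a_{ii}\in\{2,0,-2,-4,\dots\}$, $a_{ij}\in\Z_{\le0}$ for $i\ne j$, and
$(\alpha_i|\alpha_j):=s_ia_{ij}$ is symmetric for suitable positive integers
$s_i$. Put $\Ire=\{i\mid a_{ii}=2\}$ and $\Iim=I\setminus\Ire$. We fix a
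Borcherds-Cartan datum with simple roots $\alpha_i$, simple coroots $h_i$
and set of dominant integral weights $P^+$. We write $|\alpha|$ for the
height of $\alpha\in Q^+=\bigoplus_i\Z_{\ge0}\alpha_i$.

Put $q_i=q^{s_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. Let
$\cF=\bigoplus_{\alpha\in Q^+}\cF_\alpha$ be the free $\Q(q)$-algebra on
generators $f_i$ of degree $\alpha_i$. Set $f_i^{(n)}=f_i^n/[n]_i!$ for
$i\in\Ire$ and $f_i^{(n)}=f_i^n$ for $i\in\Iim$. The negative half of the
quantum generalized Kac-Moody algebra $U_q(\g)$ \cite{Kang95} is
$U_q^-(\g)=\cF/\cJ$, where the ideal $\cJ$ is generated by
\begin{equation}\label{Eq:Serre}
\begin{aligned}
&S_{ij}=\sum_{r+s=1-a_{ij}}(-1)^sf_i^{(r)}f_jf_i^{(s)}
&&(i\in\Ire,\ j\ne i),\\
&f_if_j-f_jf_i&&(a_{ij}=0,\ j\ne i).
\end{aligned}
\end{equation}
The $f_i^{(n)}$ generate its $\A$-subalgebra $U_\A^-(\g)$. There are linear
operators $e_i'$ on $U_q^-(\g)$ with
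\[
e_i'(1)=0,\qquad
e_i'(f_jx)=\delta_{ij}x+q^{-(\alpha_i|\alpha_j)}f_j\,e_i'(x).
\]

\begin{Prop}[\cite{JKK05}]\label{Prop:form}
The bilinear form on $U_q^-(\g)$ that is symmetric and satisfies $(1,1)=1$
and $(f_ix,y)=(x,e_i'y)$ is nondegenerate.
\end{Prop}

For $\lambda\in P^+$, let $V(\lambda)$ be the irreducible $U_q(\g)$-module
with highest weight vector $v_\lambda$ of weight $\lambda$. Put
\[
\lambda_i=\langle h_i,\lambda\rangle,\qquad
m_i=\begin{cases}
\infty&\text{if $i\in\Iim$ and $\lambda_i>0$},\\
\lambda_i+1&\text{otherwise}.
\end{cases}
\]

\begin{Prop}[{\cite{Kang95}; see \cite[Section 2]{JKK05}}]\label{Prop:V}
The map $U_q^-(\g)\to V(\lambda)$, $x\mapsto xv_\lambda$, is surjective with
kernel $\sum_{i:\,m_i<\infty}U_q^-(\g)f_i^{m_i}$.
\end{Prop}

Let $V$ be $U_q^-(\g)$ or $V(\lambda)$. Denote by $V_\alpha$ and $V_\A$ the
images of $\cF_\alpha$ and $U_\A^-(\g)$ in $V$. The bar involution of $V$ is
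induced by $q\mapsto q^{-1}$, $f_i\mapsto f_i$. Let $V^i$ be the kernel of
$e_i'$ if $V=U_q^-(\g)$, and the kernel of the Chevalley generator $e_i$ if
$V=V(\lambda)$. Then $V=\bigoplus_{n\ge0}f_i^{(n)}V^i$. The Kashiwara
operators are the linear maps given by
\[
\kf_i(f_i^{(n)}u)=f_i^{(n+1)}u,\qquad\ke_i(f_i^{(n)}u)=f_i^{(n-1)}u
\]
for homogeneous $u\in V^i$ with $f_i^{(n)}u\ne0$, where $f_i^{(-1)}=0$. Let
$\A_0\subset\Q(q)$ be the ring of functions regular at $q=0$. The existence
theorem for crystal bases and lower global bases can be stated as follows.

\begin{Prop}[\cite{JKK05}]\label{Prop:global}
The space $V$ has a homogeneous basis $\{G(b)\}_{b\in B}$ with the following
properties.
\begin{enumerate}
\item The $G(b)$ are bar-invariant and form a $\Q[q,q^{-1}]$-basis of
$\Q V_\A$.
\item The lattice $\cL=\bigoplus_b\A_0G(b)$ is stable under $\ke_i$ and
$\kf_i$. If $b$ is identified with the class of $G(b)$ in $\cL/q\cL$, then
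$\ke_i$ and $\kf_i$ preserve $B\sqcup\{0\}$, and
$\kf_ib=b'\Leftrightarrow b=\ke_ib'$ for $b,b'\in B$.
\end{enumerate}
\end{Prop}

Here $B$ is the crystal $B(\infty)$, respectively $B(\lambda)$. An element of
degree $\alpha$ has weight $-\alpha$, respectively $\lambda-\alpha$. With
$\ell_i(b)=\max\{n\mid\ke_i^nb\ne0\}$, the remaining crystal data are, in the
convention of \cite{JKKS07},
\begin{equation}\label{Eq:epsphi}
\varepsilon_i(b)=\begin{cases}\ell_i(b)&(i\in\Ire),\\0&(i\in\Iim),\end{cases}
\qquad
\varphi_i(b)=\varepsilon_i(b)+\langle h_i,\wt b\rangle.
\end{equation}
On $B(\lambda)$ one also has
\begin{equation}\label{Eq:philambda}
\varphi_i(b)=\max\{n\mid\kf_i^nb\ne0\}\qquad(i\in\Ire).
\end{equation}

\section{Khovanov-Lauda-Rouquier algebras}\label{Sec:KLR}

\subsection{A basis of $R(\alpha)$}\

Fix a field $\F$. For each $i$ choose a nonzero homogeneous polynomial
$\mathcal P_i\in\F[u,v]$ of degree $1-a_{ii}/2$, normalized to be $1$ when
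$i\in\Ire$. Choose also polynomials
$\mathcal Q_{i,j}(u,v)=\mathcal Q_{j,i}(v,u)$ with $\mathcal Q_{i,i}=0$. For
$i\ne j$ we require that $\mathcal Q_{i,j}$ be a linear combination of the
$u^av^b$ with $s_ia+s_jb=-(\alpha_i|\alpha_j)$, and that
$\mathcal Q_{i,j}(u,0)\in\F^\times u^{-a_{ij}}$.

Let $\alpha\in Q^+$ have height $d$, and let $\seq(\alpha)$ be the set of
sequences $\bi=(i_1,\dots,i_d)$ with $\sum_k\alpha_{i_k}=\alpha$. Consider
the commutative algebras
\[
\pol(\alpha)=\bigoplus_{\bi\in\seq(\alpha)}\F[x_1,\dots,x_d]1_\bi
\ \subset\
\cK=\bigoplus_{\bi\in\seq(\alpha)}\F(x_1,\dots,x_d)1_\bi,
\]
in which the $1_\bi$ are orthogonal idempotents. The symmetric group
$\sg_d$, with simple transpositions $r_t$, acts on both by $w(x_k)=x_{w(k)}$
and $w(1_\bi)=1_{w\bi}$, where $(w\bi)_{w(k)}=i_k$. For $k\ne l$ put
\[
\sP_{kl}=\sum_{\bi:\,i_k=i_l}\frac{\mathcal P_{i_k}(x_k,x_l)}{x_k-x_l}\,1_\bi,
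\qquad
\sQ_{kl}=\sum_{\bi}\mathcal Q_{i_k,i_l}(x_k,x_l)\,1_\bi.
\]

\begin{Def}[\cite{KOP12}]
The algebra $R(\alpha)$ is generated by $\pol(\alpha)$ and
$\tau_1,\dots,\tau_{d-1}$, subject to
\begin{align}
&\tau_tg-r_t(g)\tau_t=\sP_{t,t+1}(r_t(g)-g)\qquad(g\in\pol(\alpha)),
\label{Eq:R1}\\
&\tau_t\tau_s=\tau_s\tau_t\qquad(|t-s|>1),\label{Eq:R2}\\
&\tau_t^2=\sQ_{t,t+1}-(\sP_{t,t+1}+\sP_{t+1,t})\tau_t,\label{Eq:R3}
\end{align}
and, with $1,2,3$ standing for any three consecutive indices,
\begin{equation}\label{Eq:R4}
\begin{aligned}
\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1={}&\sP_{13}(\sQ_{12}-\sQ_{23})
+(\sP_{13}\sP_{23}-\sP_{13}\sP_{21}-\sP_{12}\sP_{23})\tau_1\\
&+(\sP_{13}\sP_{32}+\sP_{12}\sP_{23}-\sP_{12}\sP_{13})\tau_2.
\end{aligned}
\end{equation}
It is graded by $\deg1_\bi=0$, $\deg x_k1_\bi=2s_{i_k}$ and
$\deg\tau_t1_\bi=-(\alpha_{i_t}|\alpha_{i_{t+1}})$. We put
$R=\bigoplus_\alpha R(\alpha)$.
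\end{Def}

The poles in each coefficient cancel, so the coefficients lie in
$\pol(\alpha)$. Taking $g=1_\bi$ or $x_k$ in \eqref{Eq:R1} and multiplying the
relations by the idempotents gives the list of relations in \cite{KOP12}.

For each $w\in\sg_d$ choose any reduced expression $w=r_{t_1}\cdots r_{t_m}$
and put $\tau_w=\tau_{t_1}\cdots\tau_{t_m}$.

\begin{Prop}\label{Prop:basis}
The $\tau_w$ form a basis of $R(\alpha)$ as a right $\pol(\alpha)$-module.
\end{Prop}

\begin{proof}
Modulo terms with fewer $\tau$'s, the $\tau_t$ satisfy the braid relations,
$\tau_t^2=0$ and $\tau_tg=r_t(g)\tau_t$. Hence the $\tau_w$ span.

Choose a total order on $I$. Define a unit $\sA_{kl}$ of $\cK$ by letting
$\sA_{kl}1_\bi$ be $\sP_{kl}1_\bi$, $\sQ_{kl}1_\bi$ or $1_\bi$ according as
$i_k=i_l$, $i_k<i_l$ or $i_k>i_l$. The group $\sg_d$ acts on the elements
$\sA_{kl},\sP_{kl},\sQ_{kl}$ by permuting their indices, and
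\[
\sA_{kl}\sA_{lk}=\sQ_{kl}+\sP_{kl}\sP_{lk}.
\]
In the skew group algebra $\cK\rtimes\sg_d$ put
$T_t=\sA_{t,t+1}r_t-\sP_{t,t+1}$. These elements clearly satisfy
\eqref{Eq:R1} and \eqref{Eq:R2}. Multiplying out, we find
\begin{align*}
T_1^2&=\sQ_{12}-(\sP_{12}+\sP_{21})T_1,\\
T_1T_2T_1&=Z-\sP_{13}\sQ_{12}+(\sP_{13}\sP_{21}+\sP_{12}\sP_{23})T_1
+\sP_{12}\sP_{13}T_2,\\
T_2T_1T_2&=Z-\sP_{13}\sQ_{23}+(\sP_{13}\sP_{32}+\sP_{12}\sP_{23})T_2
+\sP_{13}\sP_{23}T_1,
\end{align*}
where
\[
Z=\sA_{12}\sA_{13}\sA_{23}\,r_1r_2r_1-\sA_{12}\sA_{13}\sP_{23}\,r_1r_2
-\sP_{12}\sA_{13}\sA_{23}\,r_2r_1+\sP_{12}\sP_{13}\sP_{23}.
\]
Thus \eqref{Eq:R3} and \eqref{Eq:R4} hold as well, and $\tau_t\mapsto T_t$
defines a homomorphism $R(\alpha)\to\cK\rtimes\sg_d$. The image of $\tau_w$ is
$w$ times a unit of $\cK$, plus a $\cK$-linear combination of shorter
permutations. So the $\tau_w$ are independent.
\end{proof}

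\subsection{Modules and induction}\

All modules are graded and finitely generated. We write $\HOM$ and $\END$ for
homomorphisms of all degrees. For modules, $\simeq$ means isomorphism up to a
degree shift. Let $\B_\alpha$ be a set of representatives of the irreducible
$R(\alpha)$-modules up to $\simeq$, and put
$\B(\infty)=\bigsqcup_\alpha\B_\alpha$.

By \eqref{Eq:R1} and Proposition \ref{Prop:basis}, $R(\alpha)$ is finite over
the central subalgebra $\pol(\alpha)^{\sg_d}$, which is nonnegatively graded
with $\F$ in degree zero. This has the usual consequences. The set
$\B_\alpha$ is finite, each $M\in\B_\alpha$ is finite-dimensional and has a
projective cover $P_M$, and every projective module is the projective cover
of its head. Hence the Grothendieck group
$K_0(R)=\bigoplus_\alpha K_0(R(\alpha))$ of projective modules is free over
$\A$ on the classes $[P_M]$. Here $q$ acts by raising degrees by one.

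Concatenation of sequences maps $R(\alpha)\otimes R(\beta)$ into
$R(\alpha+\beta)$; let $1_{\alpha,\beta}$ be the image of the identity. We
call $w\in\sg_{|\alpha|+|\beta|}$ a \emph{shuffle} if it is increasing on the
first $|\alpha|$ and on the last $|\beta|$ indices. By Proposition
\ref{Prop:basis}, the elements $\tau_w1_{\alpha,\beta}$ with $w$ a shuffle
form a basis of the right $R(\alpha)\otimes R(\beta)$-module
$R(\alpha+\beta)1_{\alpha,\beta}$. So for an $R(\alpha)$-module $X$ and an
$R(\beta)$-module $Y$, the induced module is
\begin{equation}\label{Eq:shuffle}
X\circ Y:=R(\alpha+\beta)1_{\alpha,\beta}\otimes_{R(\alpha)\otimes R(\beta)}
(X\boxtimes Y)=\bigoplus_{w\text{ shuffle}}\tau_w\otimes(X\boxtimes Y).
\end{equation}
Frobenius reciprocity reads
\begin{equation}\label{Eq:Frob}
\HOM(X\circ Y,M)=\HOM(X\boxtimes Y,1_{\alpha,\beta}M).
\end{equation}
The product $\circ$ is associative and preserves projectivity, so it makes
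$K_0(R)$ an $\A$-algebra.

For an $R(\alpha)$-module $M$ put
$\Delta_{i^n}M=1_{n\alpha_i,\alpha-n\alpha_i}M$, understood to be zero if
$\alpha-n\alpha_i\notin Q^+$. Call $\bi$ a \emph{word} of $M$ if
$1_\bi M\ne0$. For $M\ne0$, let $\ell_i(M)$ be the largest $n$ such that some
word of $M$ begins with $n$ letters $i$, and let $\ell_i^\vee(M)$ be the
largest $n$ such that some word ends with $n$ letters $i$. By
\eqref{Eq:shuffle},
\begin{equation}\label{Eq:ell}
\ell_i(X\circ N)=n\quad\text{if $X\ne0$ is an $R(n\alpha_i)$-module and
$\ell_i(N)=0$.}
\end{equation}
For $P(i)=R(\alpha_i)=\F[x_1]$, formula \eqref{Eq:Frob} becomes
\begin{equation}\label{Eq:Frob1}
\HOM(P(i)\circ Y,M)=\HOM_{R(\beta)}(Y,\Delta_iM).
\end{equation}

\subsection{Irreducible modules}\

If $i\in\Ire$, then $R(n\alpha_i)$ is the nil Hecke algebra, whose structure
is classical (see \cite[Section 2.2]{KL09}). It is the endomorphism algebra
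of $\F[x_1,\dots,x_n]$ as a free module over the symmetric polynomials. Its
only irreducible module is the coinvariant algebra $L(i^n)$, the quotient of
$\F[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials
without constant term. The projective cover $P(i^n)$ of $L(i^n)$ is
$\F[x_1,\dots,x_n]$, and we shift its grading so that
$[R(n\alpha_i)]=[n]_i!\,[P(i^n)]$.

If $i\in\Iim$, we put $P(i^n)=R(n\alpha_i)$. When $a_{ii}<0$, the generators
$x_k$ and $\tau_t$ of $R(n\alpha_i)$ have positive degree. The only
irreducible module is then $L(i^n)=\F$, and $P(i^n)$ is its projective cover.
So whenever $a_{ii}\ne0$ there is a single irreducible module $L(i^n)$, and
$\END(L(i^n))=\F$.

\begin{Lem}\label{Lem:rank1}
Let $a_{ii}\ne0$ and $n\ge1$.
\begin{enumerate}
\item For each $k$, the least $m$ with $x_k^mL(i^n)=0$ is $n$ if $i\in\Ire$,
and $1$ if $i\in\Iim$.
\item $\dim\HOM(P(i)\circ L(i^{n-1}),L(i^n))=1$.
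\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{Eq:Frob1}, the space in (2) is
$\HOM_{R((n-1)\alpha_i)}(L(i^{n-1}),L(i^n))$. Both claims are now clear for
$i\in\Iim$, so let $i\in\Ire$. In the coinvariant algebra one has
$x_k^n=0\ne x_k^{n-1}$, and the common kernel of $x_1,\dots,x_n$ is a line.
The first of these standard facts is (1). The space in (2) is nonzero
because $L(i^n)$ has an irreducible $R((n-1)\alpha_i)$-submodule. A
homomorphism in it is determined by the image of a fixed nonzero vector of
top degree in $L(i^{n-1})$. This image is killed by $x_2,\dots,x_n$ and by
$x_1+\dots+x_n$, so it lies on the line just mentioned.
\end{proof}

The next proposition restricts only the index $i$; other diagonal entries
may vanish.

\begin{Prop}\label{Prop:key}
Let $a_{ii}\ne0$, $n\ge0$ and $\alpha=n\alpha_i+\beta$ with $\beta\in Q^+$.
There is a bijection
\[
\{N\in\B_\beta\mid\ell_i(N)=0\}\longrightarrow
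\{M\in\B_\alpha\mid\ell_i(M)=n\},\qquad N\longmapsto N^{[n]},
\]
characterized by $\Delta_{i^n}N^{[n]}\simeq L(i^n)\boxtimes N$. For any
$R(n\alpha_i)$-module $X$, any $R(\beta)$-module $Y$ and $M\in\B_\alpha$,
\begin{equation}\label{Eq:key}
\HOM(X\circ Y,M)\simeq
\begin{cases}
\HOM(X,L(i^n))\otimes\HOM(Y,N)&\text{if }M=N^{[n]},\\
0&\text{if }\ell_i(M)<n.
\end{cases}
\end{equation}
The mirror statements, with $\ell_i^\vee$, $1_{\beta,n\alpha_i}$,
$N\boxtimes L(i^n)$ and $Y\circ X$, hold as well.
\end{Prop}

\begin{proof}
Put $e=1_{n\alpha_i,\beta}$ and $H=R(n\alpha_i)\otimes R(\beta)$, so that
$eR(\alpha)e=\sum_we\tau_wH$ with $w$ running over the shuffles. A shuffle
$w\ne1$ satisfies $w(n+1)\le n$, so $e\tau_w1_\bi=0$ unless $i_{n+1}=i$.
Consequently, if $\ell_i(M)=n$, then $e\tau_we$ acts as zero on $eM$ for every
shuffle $w\ne1$.

For any idempotent $e$, an irreducible module $M$ with $eM\ne0$ is determined
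by the $eR(\alpha)e$-module $eM$, which is irreducible. By the previous
paragraph, if $M\in\B_\alpha$ and $\ell_i(M)=n$, then $eM$ is irreducible over
$H$, and the $H$-module $eM$ determines $M$ among such modules. Since
$L(i^n)$ is the only irreducible $R(n\alpha_i)$-module and
$\END(L(i^n))=\F$, we have $eM\simeq L(i^n)\boxtimes N$ for a unique
$N\in\B_\beta$. Here $\ell_i(N)=0$ because $\ell_i(M)=n$. We obtain an
injective map $M\mapsto N$.

Conversely, let $N\in\B_\beta$ satisfy $\ell_i(N)=0$, and let $M$ be an
irreducible quotient of the nonzero module $L(i^n)\circ N$. Then
$\ell_i(M)\le n$ by \eqref{Eq:ell}, and $L(i^n)\boxtimes N$ embeds in $eM$ by
\eqref{Eq:Frob}. Hence $\ell_i(M)=n$ and $M\mapsto N$. Formula \eqref{Eq:key}
is now a case of \eqref{Eq:Frob}.

The mirror statements have the same proof, since a shuffle $w\ne1$ for the
pair $(\beta,n\alpha_i)$ satisfies $w(|\beta|)>|\beta|$.
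\end{proof}

\section{Categorification of $U_\A^-(\g)$}\label{Sec:cat}

\subsection{Quantum Serre relations and injectivity}\

In this subsection the matrix $(a_{ij})$ is arbitrary. Let
\[
\phi:\cF\longrightarrow\Q(q)\otimes_\A K_0(R)
\]
be the algebra homomorphism with $\phi(f_i)=[P(i)]$. It sends
$f_\bi=f_{i_1}\cdots f_{i_d}$ to $[R(\alpha)1_\bi]$ and $f_i^{(n)}$ to
$[P(i^n)]$.

\begin{Lem}\label{Lem:ker}
$\Ker\phi\subset\cJ$.
\end{Lem}

\begin{proof}
The operator $e_j'$ deletes one letter $f_j$ from a monomial in all possible
ways, with a factor $q^{-(\alpha_i|\alpha_j)}$ for each letter $f_i$ to its
left. So for $\bi,\bj\in\seq(\alpha)$,
\[
(f_\bj,f_\bi)=e'_{j_d}\cdots e'_{j_1}f_\bi
=\sum_{w\bi=\bj}\ \prod_{\substack{k<l\\w(k)>w(l)}}
q^{-(\alpha_{i_k}|\alpha_{i_l})}
=\sum_{w\bi=\bj}q^{\deg\tau_w1_\bi},
\]
where $w(k)$ is the step at which the $k$th letter is deleted. By
Proposition \ref{Prop:basis},
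\[
\dim_q1_\bj R(\alpha)1_\bi=(f_\bj,f_\bi)\prod_{k=1}^d(1-q_{j_k}^2)^{-1}.
\]
The graded dimension $[P]\mapsto\dim_q1_\bj P$ extends to a $\Q(q)$-linear
map from $\Q(q)\otimes_\A K_0(R(\alpha))$ to $\Q((q))$. Hence if
$x\in\cF_\alpha$ and $\phi(x)=0$, the image of $x$ in $U_q^-(\g)$ is
orthogonal to every $f_\bj$. It is zero by Proposition \ref{Prop:form}.
\end{proof}

\begin{Lem}\label{Lem:Serre}
$\cJ\subset\Ker\phi$.
\end{Lem}

\begin{proof}
If $i\ne j$ and $a_{ij}=0$, then $\mathcal Q_{i,j}$ is a nonzero constant.
So $\tau_1\in R(\alpha_i+\alpha_j)$ is a unit of degree zero which conjugates
$1_{(i,j)}$ to $1_{(j,i)}$, and $\phi(f_if_j)=\phi(f_jf_i)$.

Now let $i\in\Ire$, $j\ne i$, $c=1-a_{ij}$ and $\alpha=c\alpha_i+\alpha_j$. We
claim that $|\B_\alpha|\le c$. By Proposition \ref{Prop:key}, $\B_\alpha$ is
in bijection with the set of $N\in\B_{m\alpha_i+\alpha_j}$ such that
$0\le m\le c$ and $\ell_i(N)=0$. The only word of such an $N$ is
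$(j,i,\dots,i)$, so $\tau_1N=0$ if $m\ge1$. Thus $N$ is determined by its
restriction to $\F[x_1]\otimes R(m\alpha_i)$. This restriction is irreducible,
so it is $L(i^m)$ with $x_1$ acting as zero. Hence there is at most one $N$
for each $m$. For $m=c$ there is none. Indeed, $\tau_1^2$ would act as
$\mathcal Q_{j,i}(0,x_2)\in\F^\times x_2^{c-1}$, which is nonzero on $L(i^c)$
by Lemma \ref{Lem:rank1}(1). This proves the claim.

Since $\dim\cF_\alpha=c+1$, the map $\phi$ kills a nonzero element of
$\cF_\alpha$. By Lemma \ref{Lem:ker}, this element lies in
$\cJ\cap\cF_\alpha$. But $\cJ\cap\cF_\alpha=\Q(q)S_{ij}$, because any generator
in \eqref{Eq:Serre} which involves only $f_i$ and $f_j$ and has degree at most
one in $f_j$ equals $\pm S_{ij}$. Therefore $\phi(S_{ij})=0$.
\end{proof}

\begin{Thm}\label{Thm:A}
There is an injective $\A$-algebra homomorphism $\Phi:U_\A^-(\g)\to K_0(R)$
such that
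\[
\Phi(f_{i_1}^{(n_1)}\cdots f_{i_r}^{(n_r)})
=[P(i_1^{n_1})\circ\cdots\circ P(i_r^{n_r})].
\]
\end{Thm}

\begin{proof}
By the two lemmas, $\phi$ induces an embedding of $U_q^-(\g)$ in
$\Q(q)\otimes_\A K_0(R)$. The latter contains the free $\A$-module $K_0(R)$ as
a subalgebra, and the generators $f_i^{(n)}$ of $U_\A^-(\g)$ are sent to
$[P(i^n)]\in K_0(R)$.
\end{proof}

\subsection{Surjectivity}\

Suppose now that no $a_{ii}$ is zero. If $\alpha\ne0$, every $M\in\B_\alpha$
has the form $N^{[n]}$ for some $i$ and some $n\ge1$. Restriction embeds
$\END(M)$ in $\END(L(i^n)\boxtimes N)=\END(N)$. By induction on the height,
$\END(M)=\F$ for all $M\in\B(\infty)$. So the number of summands
$\simeq P_M$ in a projective module $P$ is $\dim\HOM(P,M)$.

\begin{Lem}\label{Lem:filtration}
Let $i\in I$ and $n\ge0$. For $N\in\B(\infty)$ with $\ell_i(N)=0$,
\begin{equation}\label{Eq:triangular}
[P(i^n)][P_N]\in q^{\Z}[P_{N^{[n]}}]+\sum_{\ell_i(M)>n}\A[P_M].
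\end{equation}
Moreover,
\begin{align}
\sum_{m\ge n}[P(i^m)]\,K_0(R)&=\bigoplus_{\ell_i(M)\ge n}\A[P_M],
\label{Eq:left}\\
\sum_{m\ge n}K_0(R)\,[P(i^m)]&=\bigoplus_{\ell_i^\vee(M)\ge n}\A[P_M].
\label{Eq:right}
\end{align}
\end{Lem}

\begin{proof}
Formula \eqref{Eq:triangular} is \eqref{Eq:key} with $X=P(i^n)$ and $Y=P_N$.
The vanishing in \eqref{Eq:key} gives the inclusion $\subset$ in
\eqref{Eq:left}. The other inclusion follows from \eqref{Eq:triangular} by
descending induction on $\ell_i(M)$, which is at most $|\alpha|$ on
$\B_\alpha$. The mirror form of Proposition \ref{Prop:key} gives
\eqref{Eq:right} in the same way.
\end{proof}

\begin{Thm}\label{Thm:B}
If no $a_{ii}$ is zero, then $\Phi$ is an isomorphism.
\end{Thm}

\begin{proof}
The image of $\Phi$ contains $K_0(R(0))=\A$. If $\alpha\ne0$ and
$M\in\B_\alpha$, then $\ell_i(M)\ge1$ for some $i$, and \eqref{Eq:left} gives
\[
[P_M]\in\sum_{m\ge1}\Phi(f_i^{(m)})\,K_0(R(\alpha-m\alpha_i)).
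\]
Surjectivity follows by induction on $|\alpha|$.
\end{proof}

\section{Crystals and dual perfect bases}\label{Sec:perfect}

Let $V$ be $U_q^-(\g)$ or $V(\lambda)$. Consider a basis $\{v_b\}_{b\in B}$ of
$V$, with $B=\bigsqcup_\alpha B_\alpha$ and $v_b\in V_\alpha$ for
$b\in B_\alpha$. Suppose given maps $\ke_i,\kf_i:B\to B\sqcup\{0\}$ such that
$\kf_iB_\alpha\subset B_{\alpha+\alpha_i}\sqcup\{0\}$ and
$\kf_ib=b'\Leftrightarrow b=\ke_ib'$ for $b,b'\in B$. We put
$\ke_i0=\kf_i0=0$, $v_0=0$ and $\ell_i(b)=\max\{n\mid\ke_i^nb\ne0\}$. The
following is a reformulation of the definition in \cite{KKKS15}.

\begin{Def}
The basis is \emph{dual perfect} if, for all $i\in I$ and $n\ge0$,
\begin{enumerate}
\item[(D1)] $f_i^nV$ is spanned by the $v_b$ with $\ell_i(b)\ge n$;
\item[(D2)] $f_i^nv_b\in\Q(q)^\times v_{\kf_i^nb}+f_i^{n+1}V$ whenever
$\ell_i(b)=0$.
\end{enumerate}
\end{Def}

The next lemma is well known (see \cite{Kash91,KKKS15}). We derive it from
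Proposition \ref{Prop:global}, so that nothing beyond the existence of global
bases is assumed.

\begin{Lem}\label{Lem:global}
The global basis $\{G(b)\}$ of $V$ is dual perfect with respect to the
Kashiwara operators.
\end{Lem}

\begin{proof}
Fix $i$. The operator $\rho=1-\kf_i\ke_i$ is the projection onto $V^i$ along
$f_iV$. It preserves $\cL$, and on $\cL/q\cL$ it fixes $b$ if $\ell_i(b)=0$ and
kills $b$ otherwise. By Nakayama's lemma, applied to $\rho\cL$ in each
degree, the $G(b)$ with $\ell_i(b)=0$ span $V/f_iV$.

Fix $\alpha$. We prove (D1) and (D2) inside $V_\alpha$ by descending induction
on $n$; both are trivial for $n>|\alpha|$. Let $b\in B_{\alpha-n\alpha_i}$ with
$\ell_i(b)=0$, and write $f_i^{(n)}G(b)=\sum_{b'}c_{b'}G(b')$. The $c_{b'}$ are
bar-invariant Laurent polynomials. On the other hand,
\[
f_i^{(n)}G(b)\equiv f_i^{(n)}\rho G(b)=\kf_i^n\rho G(b)\pmod{f_i^{n+1}V},
\]
and the last vector lies in $\cL$ and has residue $\kf_i^nb$. By (D1) for
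$n+1$, every coefficient $c_{b'}$ with $\ell_i(b')\le n$ therefore lies in
$\delta_{b',\kf_i^nb}+q\A_0$. Being a bar-invariant Laurent polynomial, it
equals $\delta_{b',\kf_i^nb}$. Thus
\[
f_i^{(n)}G(b)\equiv G(\kf_i^nb)\pmod{f_i^{n+1}V},
\]
which gives (D2). The left-hand sides span $(f_i^nV/f_i^{n+1}V)_\alpha$ by the
first paragraph, so (D1) holds for $n$.
\end{proof}

\begin{Thm}\label{Thm:matching}
Let $\{v_b\}_{b\in B}$ and $\{v'_c\}_{c\in B'}$ be dual perfect bases of $V$,
and write $v_b=\sum_ct_{bc}v'_c$. There is exactly one bijection
$\sigma:B\to B'$ such that $t_{b,\sigma b}\ne0$ for all $b$. It preserves
degrees and commutes with all $\ke_i$ and $\kf_i$, where $\sigma0=0$.
\end{Thm}

\begin{proof}
Call a bijection $\sigma:B_\alpha\to B'_\alpha$ a \emph{matching} if
$t_{b,\sigma b}\ne0$ for all $b\in B_\alpha$. Matchings exist in every degree,
since the transition matrix has nonzero determinant. Every matching
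preserves each $\ell_i$. Indeed, (D1) gives $\ell_i(\sigma b)\ge\ell_i(b)$ and
also
\[
\sum_{b\in B_\alpha}\ell_i(b)=\sum_{n\ge1}\dim(f_i^nV)_\alpha
=\sum_{c\in B'_\alpha}\ell_i(c).
\]

Write $b\sim_ic$ if $t_{bc}\ne0$ and $\ell_i(b)=\ell_i(c)$. Let $\bar v_b$ be
the class of $v_b$ in $f_i^nV/f_i^{n+1}V$, where $n=\ell_i(b)$, and define
$\bar v'_c$ likewise. By (D1) these are two bases of
$\bigoplus_nf_i^nV/f_i^{n+1}V$, related by
$\bar v_b=\sum_{c:\,b\sim_ic}t_{bc}\bar v'_c$. By (D2), $f_i\bar v_b$ is a
nonzero scalar times $\bar v_{\kf_ib}$, and similarly for $\bar v'_c$. Applying
$f_i$ to the relation and comparing coefficients, we see that whenever
$\kf_ic\ne0$,
\begin{equation}\label{Eq:shift}
b\sim_ic\quad\Longleftrightarrow\quad
\kf_ib\ne0\ \text{ and }\ \kf_ib\sim_i\kf_ic.
\end{equation}

We show by induction on $|\alpha|$ that there is only one matching
$\sigma_\alpha$ in degree $\alpha$. This is clear for $\alpha=0$, as
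$\dim V_0=1$. Let $\sigma$ be a matching in degree $\alpha\ne0$, and let $i$ be
any index with $\beta=\alpha-\alpha_i\in Q^+$. For $b\in B_\beta$ put
\[
\sigma'b=\begin{cases}
\ke_i\sigma\kf_ib&\text{if }\kf_ib\ne0,\\
\sigma_\beta b&\text{if }\kf_ib=0.
\end{cases}
\]
In the first case $\sigma'b\ne0$, because $\sigma$ preserves $\ell_i$. Then
$\kf_i\sigma'b=\sigma\kf_ib\ne0$, and \eqref{Eq:shift} gives
$b\sim_i\sigma'b$. In the second case $b\sim_i\sigma'b$ because $\sigma_\beta$
is a matching, and \eqref{Eq:shift} forces $\kf_i\sigma'b=0$. The two cases
thus have disjoint images, so $\sigma'$ is injective and is a matching. By
induction $\sigma'=\sigma_\beta$, and we conclude that
\begin{equation}\label{Eq:commute}
\sigma\kf_ib=\kf_i\sigma_\beta b\qquad(b\in B_\beta).
\end{equation}
Since $V_\alpha\subset\sum_if_iV$, condition (D1) shows that every element of
$B_\alpha$ is of the form $\kf_ib$ for some $i$ and $b$. So \eqref{Eq:commute}
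determines $\sigma$, which completes the induction. By \eqref{Eq:commute}, the
bijection $\bigsqcup_\alpha\sigma_\alpha$ commutes with the $\kf_i$, and hence
with the $\ke_i$.
\end{proof}

\section{The crystals $\B(\infty)$ and $\B(\lambda)$}\label{Sec:crystals}

Throughout this section no $a_{ii}$ is zero. We identify $U_q^-(\g)$ with
$\Q(q)\otimes_\A K_0(R)$ by Theorem \ref{Thm:B}.

\subsection{Irreducible $R$-modules}\

For $M\in\B_\alpha$ one defines, as in \cite{KOP12},
\[
\wt M=-\alpha,\qquad\kf_iM=\hd(L(i)\circ M),\qquad\ke_iM=\soc\Delta_iM,
\]
where $\Delta_iM$ is regarded as an $R(\alpha-\alpha_i)$-module. The functions
$\varepsilon_i$ and $\varphi_i$ are given by \eqref{Eq:epsphi}. The next lemma
shows that $\ke_i$ and $\kf_i$ take values in $\B(\infty)\sqcup\{0\}$, and that
$\ell_i(M)=\max\{n\mid\ke_i^nM\ne0\}$, in agreement with the notation of
Section \ref{Sec:perfect}.

\begin{Lem}\label{Lem:operators}
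If $N\in\B(\infty)$ and $\ell_i(N)=0$, then $\ke_iN=0$, and for $n\ge0$
\[
\kf_iN^{[n]}\simeq N^{[n+1]},\qquad\ke_iN^{[n+1]}\simeq N^{[n]}.
\]
\end{Lem}

\begin{proof}
The first claim holds because $\Delta_iN=0$. Put $M=N^{[n]}$. It is a
quotient of $L(i^n)\circ N$ up to shift, so there are surjections
\[
W:=(P(i)\circ L(i^n))\circ N\twoheadrightarrow P(i)\circ M
\twoheadrightarrow L(i)\circ M\ne0.
\]
By \eqref{Eq:ell}, any irreducible quotient of $W$ has $\ell_i\le n+1$. So
\eqref{Eq:key} and Lemma \ref{Lem:rank1}(2) show, for $M'\in\B(\infty)$, that
$\HOM(W,M')$ is one-dimensional if $M'=N^{[n+1]}$ and zero otherwise. Hence
$W$ and all its nonzero quotients have head $\simeq N^{[n+1]}$. In
particular $\kf_iM\simeq N^{[n+1]}$, and $\kf_i$ is injective on $\B(\infty)$
by Proposition \ref{Prop:key}.

By \eqref{Eq:Frob1} we now have, for all $M,M'\in\B(\infty)$,
\[
\dim\HOM(M,\Delta_iM')=\dim\HOM(P(i)\circ M,M')=\delta_{M',\kf_iM}.
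\]
As $\kf_i$ is injective, the socle of $\Delta_i\kf_iM$ is $\simeq M$.
\end{proof}

\begin{Thm}\label{Thm:Binfty}
With these data, $\B(\infty)$ is a crystal isomorphic to $B(\infty)$.
\end{Thm}

\begin{proof}
By Lemma \ref{Lem:operators}, formulas \eqref{Eq:left} and
\eqref{Eq:triangular} give (D1) and (D2) for the basis $\{[P_M]\}$ of
$U_q^-(\g)$. Lemma \ref{Lem:global} and Theorem \ref{Thm:matching} yield a
bijection $\B(\infty)\to B(\infty)$ that preserves weights and commutes with
$\ke_i$ and $\kf_i$. By \eqref{Eq:epsphi} it preserves $\varepsilon_i$ and
$\varphi_i$.
\end{proof}

\subsection{Irreducible modules over cyclotomic quotients}\

Let $\lambda\in P^+$. For $|\alpha|=d\ge1$, the algebra $R^\lambda(\alpha)$ is
the quotient of $R(\alpha)$ by the two-sided ideal generated by the elements
$x_d^{\lambda_{i_d}}1_\bi$, $\bi\in\seq(\alpha)$. We put $R^\lambda(0)=\F$ and
$R^\lambda=\bigoplus_\alpha R^\lambda(\alpha)$. The irreducible
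$R^\lambda$-modules form a subset $\B(\lambda)$ of $\B(\infty)$. Put
$\pr^\lambda M=M$ if $M\in\B(\lambda)$ and $\pr^\lambda M=0$ otherwise. For
$M\in\B(\lambda)\cap\B_\alpha$ one defines, as in \cite{KOP12},
\[
\wt^\lambda M=\lambda-\alpha,\qquad
\ke_i^\lambda M=\pr^\lambda\ke_iM,\qquad
\kf_i^\lambda M=\pr^\lambda\kf_iM.
\]
For $i\in\Ire$, let $\varepsilon_i^\lambda(M)$ and $\varphi_i^\lambda(M)$ be the
largest $n$ with $(\ke_i^\lambda)^nM\ne0$ and $(\kf_i^\lambda)^nM\ne0$,
respectively. The finiteness of the latter is part of Theorem
\ref{Thm:Blambda}. For $i\in\Iim$, put $\varepsilon_i^\lambda(M)=0$ and
$\varphi_i^\lambda(M)=\langle h_i,\wt^\lambda M\rangle$.

The following criterion appears in \cite{LV11,KOP12}. The numbers $m_i$ are
those of Proposition \ref{Prop:V}.

\begin{Lem}\label{Lem:cyclotomic}
A module $M\in\B(\infty)$ lies in $\B(\lambda)$ if and only if
$\ell_i^\vee(M)<m_i$ for all $i$.
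\end{Lem}

\begin{proof}
Let $M\in\B_\alpha$, where we may assume $d=|\alpha|\ge1$. Fix $i$, put
$n=\ell_i^\vee(M)$, and let $e$ be the sum of the $1_\bi$ with $i_d=i$. We must
show that $x_d^{\lambda_i}eM=0$ if and only if $n<m_i$. Both conditions hold
if $n=0$, so let $n\ge1$.

By the mirror form of Proposition \ref{Prop:key},
\[
M_0:=1_{\alpha-n\alpha_i,n\alpha_i}M\simeq N\boxtimes L(i^n),\qquad
\ell_i^\vee(N)=0.
\]
As $M$ is irreducible, $M=\sum_w\tau_wM_0$, where $w$ runs over the shuffles.
Each shuffle satisfies $w(d-n)=d$ or $w(d)=d$. In the first case
$e\tau_wM_0=0$, because no word of $N$ ends in $i$. In the second case
$\tau_w$ does not involve $\tau_{d-1}$, so it commutes with $x_d$ and $e$.
Since $eM_0=M_0$, it follows that $x_d^{\lambda_i}eM=0$ if and only if
$x_n^{\lambda_i}L(i^n)=0$. By Lemma \ref{Lem:rank1}(1), this means
$\lambda_i\ge n$ for $i\in\Ire$ and $\lambda_i\ge1$ for $i\in\Iim$. In both
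cases it is equivalent to $n<m_i$.
\end{proof}

\begin{Thm}\label{Thm:Blambda}
With these data, $\B(\lambda)$ is a crystal isomorphic to $B(\lambda)$.
\end{Thm}

\begin{proof}
By Proposition \ref{Prop:V} and \eqref{Eq:right}, the kernel of
$U_q^-(\g)\to V(\lambda)$ is spanned by the $[P_M]$ with
$\ell_i^\vee(M)\ge m_i$ for some $i$. By Lemma \ref{Lem:cyclotomic}, these are
exactly the $[P_M]$ with $M\notin\B(\lambda)$. So the vectors
$[P_M]v_\lambda$, $M\in\B(\lambda)$, form a basis of $V(\lambda)$.

If $M$ is an $R^\lambda(\alpha)$-module, then $\Delta_iM$ is an
$R^\lambda(\alpha-\alpha_i)$-module, since the cyclotomic relations concern
only the last letter. Hence $\ke_i$ preserves $\B(\lambda)\sqcup\{0\}$. It
follows that $\ke_i^\lambda=\ke_i$ and
$(\kf_i^\lambda)^n=\pr^\lambda\kf_i^n$ on $\B(\lambda)$. Therefore (D1) and
(D2) for the basis $\{[P_M]\}$ of $U_q^-(\g)$, applied to $v_\lambda$, become
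(D1) and (D2) for our basis of $V(\lambda)$ with the operators
$\ke_i^\lambda$ and $\kf_i^\lambda$.

Lemma \ref{Lem:global} and Theorem \ref{Thm:matching} now give a bijection
$\B(\lambda)\to B(\lambda)$ that preserves weights and intertwines
$\ke_i^\lambda,\kf_i^\lambda$ with $\ke_i,\kf_i$. By \eqref{Eq:epsphi} and
\eqref{Eq:philambda} it carries $\varepsilon_i^\lambda,\varphi_i^\lambda$ to
$\varepsilon_i,\varphi_i$. In particular $\B(\lambda)$ satisfies the crystal
axioms, because $B(\lambda)$ does.
\end{proof}

Finally, we recover the embedding from which Theorem \ref{Thm:Blambda} is
deduced in \cite{KOP12}. Let $T_\lambda=\{t_\lambda\}$ and $C=\{c\}$ be the
one-element crystals of weights $\lambda$ and $0$, with
$\varepsilon_i=\varphi_i=-\infty$ on $T_\lambda$ and
$\varepsilon_i=\varphi_i=0$ on $C$.

\begin{Cor}
The map $M\mapsto M\otimes t_\lambda\otimes c$ is a strict embedding of
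crystals $\B(\lambda)\to\B(\infty)\otimes T_\lambda\otimes C$.
\end{Cor}

\begin{proof}
Write $\mathbf 1$ for the element of degree zero. By
\cite[Theorem 5.2]{JKKS07}, the connected component of
$\mathbf 1\otimes t_\lambda\otimes c$ in $B(\infty)\otimes T_\lambda\otimes C$
is a copy of $B(\lambda)$. Theorems \ref{Thm:Binfty} and \ref{Thm:Blambda} turn
this into a strict embedding
$\Psi:\B(\lambda)\to\B(\infty)\otimes T_\lambda\otimes C$ with
$\Psi(\mathbf 1)=\mathbf 1\otimes t_\lambda\otimes c$. Every
$M\in\B(\lambda)$ can be written as
$\kf_{i_1}^\lambda\cdots\kf_{i_d}^\lambda\mathbf 1$, and then
$\Psi(M)=\kf_{i_1}\cdots\kf_{i_d}(\mathbf 1\otimes t_\lambda\otimes c)\ne0$.
Since the $\kf_i$ kill $t_\lambda$ and $c$, each of these operators acts on
the first factor. So $\Psi(M)=M\otimes t_\lambda\otimes c$.
\end{proof}

\end{document}
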